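\documentclass[envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\begin{document}

\title{Every finite lattice is a lattice of subgroups of a finite solvable
group of derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how close to abelian a finite group can be if its subgroup lattice
has to contain a prescribed finite lattice. We prove that every finite lattice
embeds into the subgroup lattice of a finite solvable group of derived length
at most three. For any prime $p$ the group can be taken to be a $p$-group of
exponent dividing $p^3$, and it can also be taken to be supersolvable. The
number three is optimal: an explicit lattice embeds into the subgroup lattice
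of no metabelian group. The construction is self-contained and includes a new
proof of the Pudl\'ak--T\r{u}ma theorem. We also apply our results to lattices
of number fields generated by nested square roots.
\end{abstract}

\section{Introduction}

The subgroups of a group $G$ form a lattice, $\Sub(G)$, in which the meet is
the intersection and the join is the generated subgroup. Whitman \cite{Whi46}
proved that every lattice embeds into a lattice of this form, and also into a
partition lattice. The finite version of his theorem remained open for over
thirty years, until Pudl\'ak and T\r{u}ma \cite{PT80} embedded every finite
lattice into the partition lattice of a finite set. Replacing a partition by
the group of permutations preserving each of its blocks, one concludes that
every finite lattice embeds into $\Sub(G)$ for some finite group $G$.

The groups obtained in this way are symmetric groups of very large degree. At
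the other end of the scale are the abelian groups, whose subgroup lattices are
modular and so omit even the five-element pentagon. It is natural to ask where
the border lies. Is a bounded amount of non-commutativity enough to represent
all finite lattices? In particular, does it suffice to use solvable groups of
some fixed derived length?

There are reasons to expect a negative answer. The known proofs of the above
theorems proceed by repeated extensions, whose number grows with the lattice,
and an extension of a solvable group tends to increase its derived length.
Moreover, solvability is known to restrict severely the \emph{intervals} of
subgroup lattices (see below). To the best of our knowledge the question has
been open for every derived length greater than one.

In this paper we answer it completely. Derived length three suffices for all
finite lattices (Theorem~\ref{t:main}), and derived length two does not
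(Theorem~\ref{t:meta}). The groups we build have three abelian layers. The two
lower ones are elementary abelian $p$-groups, for any prime $p$, and form a
group of nilpotency class at most two. The top layer is a power of any
sufficiently large finite abelian group. For instance, every finite lattice is
a lattice of subgroups of a finite $2$-group of derived length at most three
satisfying the law $x^8=1$.

It is easy to represent a lattice by subgroups so that joins are preserved,
and equally easy to preserve meets. We start with a representation preserving
joins, and destroy its unwanted intersections by conjugating each subgroup by
its own element. The differences of the conjugating elements then have to be
generated. This calls for new generators, which in turn produce new unwanted
intersections. Our main idea is to close this circle instead of iterating it.
The group has two symmetric halves, and each of them corrects the
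intersections caused by the generators of the other. A dimension count shows
that the circle can be closed within a finite group.

\medskip\noindent
{\bf Related work.} A general reference on subgroup lattices is \cite{Sch94}.
The closest earlier results, besides \cite{PT80}, are due to Repnitskii
\cite{Rep96,Rep97}. He calls a variety of groups \emph{lattice-universal} if
every lattice embeds into the subgroup lattice of one of its members, gives a
sufficient condition for this property, and deduces that every countable
lattice embeds into the subgroup lattice of a free Burnside group of large odd
exponent. These groups are infinite and not solvable. We treat finite lattices
only, but we obtain finite groups from one solvable variety of small exponent.

Representing a lattice as a whole interval of $\Sub(G)$ is a different
problem. It is always possible for finite lattices if $G$ may be infinite
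\cite{Tum89}. For finite $G$ it is tied to the finite lattice representation
problem \cite{PP80}, a negative solution of which has recently been announced
\cite{OAI26}. Already the lattice of height two with seven atoms is not an
interval in the subgroup lattice of a finite solvable group \cite{PP80}. Our
theorem shows that sublattices behave in the opposite way.

We use two classical devices. Recording the occurrences of generators by
crossed homomorphisms goes back to the Magnus embedding \cite{Mag39}. Writing
the identity map as a trace of a projection, as we do in
Section~\ref{s:pairing}, is the device from Higman's criterion for relative
projectivity \cite{Hig54}.

\medskip\noindent
{\bf Organization of the paper.} Section~\ref{s:prel} fixes the notation.
In Section~\ref{s:meta} we deal with metabelian groups. This short argument
also indicates what the third layer is needed for. Section~\ref{s:main} is
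devoted to the embedding theorem. Section~\ref{s:fields} translates both
results into the language of number fields, and Section~\ref{s:concl} lists
some remaining questions.

\section{Preliminaries}\label{s:prel}

\subsection{Lattices and groups}

An \emph{embedding} of lattices is an injective map preserving binary joins
and meets. The least element of a finite lattice $L$ is denoted by $0$. For
$a\in L$ we put $\dn a=\{x: x\le a\}$ and $\up a=\{x: x\ge a\}$.

A group is \emph{metabelian} if its derived subgroup is abelian, that is, if
its derived length is at most two. We write $X^g=g^{-1}Xg$. We use Dedekind's
law, $XY\cap Z=X(Y\cap Z)$ for subgroups $X,Y,Z$ with $X\le Z$, and its
consequence that the normal subgroups of a group form a modular lattice.

\subsection{Modules}

For a prime $p$ we denote by $\FF$ the field with $p$ elements. All vector
spaces and tensor products are over $\FF$. We write $\FF[T]$ for the group
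algebra of $T$, $\FF[T/S]$ for the permutation module on the cosets of $S$, and
$e_x$, $x\in L$, for the standard basis of $\FF^L$. Modules are left modules.
In a semidirect product $W\rtimes T$ conjugation by $t\in T$ induces the given
action of $t$ on $W$.

An abelian normal subgroup $M$ of a group $G$ is written additively and treated
as a module over $Q=G/M$. If $z\in M$ and $q\in Q$ is the image of $h\in G$,
then
\begin{equation}\label{e:conj}
zhz^{-1}=\bigl((1-q)z\bigr)\cdot h .
\end{equation}

\section{An obstruction for metabelian groups}\label{s:meta}

In this section we prove the negative part of our result.

\begin{theorem}\label{t:meta}
There is a lattice with $445$ elements which does not embed into $\Sub(G)$ for
any metabelian group $G$, finite or infinite.
\end{theorem}

Given a finite lattice $L$, let $L^+$ be obtained by adding a new greatest
element and, for every $d\in L$, two new coatoms \emph{over $d$}. The elements
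strictly below such a coatom are exactly those of $\dn d$. The meet of a coatom
over $d$ with $x\in L$, or with another coatom over $x$, is $d\wedge x$. Thus
$L^+$ is a lattice with $3|L|+1$ elements, and $L$ is its sublattice. We are
interested in quadruples of elements satisfying
\begin{equation}\label{e:pent}
d\le a\le c\le a\vee b \qquad\text{and}\qquad b\wedge c=d .
\end{equation}

\begin{lemma}\label{l:plus}
Let $c$ be the greatest element of $L^+$. For every $d\in L$ there are
$a_1,a_2,b\in L^{++}$ such that $a_1\wedge a_2=d$ and (\ref{e:pent}) holds for
both $a=a_1$ and $a=a_2$.
\end{lemma}
\begin{proof}
Let $a_1,a_2$ be the coatoms over $d$ added in the first step, and let $b$ be
a coatom over $d$ added in the second one. Then $b\wedge c=d$. Since
$a_i\not\le b$, the join $a_i\vee b$ is the greatest element of $L^{++}$. \qed
\end{proof}

\begin{lemma}\label{l:meta}
Let $x\mapsto H_x$ embed a lattice into $\Sub(G)$, where $G$ is metabelian with
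derived subgroup $A$, and put $A_x=A\cap H_x$. Assume that $a,b,c,d$ satisfy
(\ref{e:pent}).
\begin{enumerate}[(1)]
\item For every $g\in H_c$ we have $A_d^g\le A_a$.
\item If $A_a$ and $A_b$ are normal in $H_{a\vee b}$, then $[H_c,H_d]\le H_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $G/A$ is abelian and $c\le a\vee b$, there are $g_a\in H_a$ and
$g_b\in H_b$ with $gg_a^{-1}\in g_bA$. The element $gg_a^{-1}$ belongs to $H_c$,
so it normalizes $A_c$. It acts on $A$ in the same way as $g_b$, so it
normalizes $A_b$. Hence it normalizes $A_b\cap A_c=A_d$, and
$A_d^g=A_d^{g_a}\le A_a$.

(2) Let $h\in H_d$. Since $d\le a$ and $d\le b$, we have $[H_a,h]\le A_a$ and
$[H_b,h]\le A_b$. So $h$ is central in $H_{a\vee b}$ modulo $A_aA_b$. For
$g\in H_c$ we get $[g,h]\in A_aA_b\cap A_c=A_a(A_b\cap A_c)=A_aA_d=A_a$. \qed
\end{proof}

We can now prove Theorem~\ref{t:meta}. Let $L_0$ be the pentagon,
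$L_1=L_0^{++}$ and $L_2=L_1^{++}$. These lattices have $5$, $49$ and $445$
elements. Suppose that $x\mapsto H_x$ embeds $L_2$ into the subgroup lattice of
a metabelian group.

First apply Lemma~\ref{l:plus} to $L_1$. By Lemma~\ref{l:meta}(1), for every
$d\in L_1$ and $g\in H_c$ we have $A_d^g\le A_{a_1}\cap A_{a_2}=A_d$. Thus $A_d$
is normalized by all the $H_x$ with $x\in L_1$. Next apply Lemma~\ref{l:plus}
to $L_0$. This time $a_1,a_2,b,c$ lie in $L_1$, so Lemma~\ref{l:meta}(2) gives
$[H_c,H_d]\le H_{a_1}\cap H_{a_2}=H_d$ for every $d\in L_0$. We have found a
pentagon of normal subgroups of $H_c$, which contradicts modularity. This
proves the theorem.

\medskip
The proof rests on the fact that two elements which agree in the abelian
quotient act identically on the abelian kernel. With three layers they may act
differently on the middle one modulo nothing more than a commutator lying in
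the bottom one, and this will turn out to be enough.

\section{Embedding theorem for derived length three}\label{s:main}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $L$ be a lattice with $n$ elements, $p$ a prime, and $C$ a finite abelian
group with $|C|\ge\max(n,3)$. Then $L$ embeds into $\Sub(G)$ for a finite group
$G$ having normal subgroups $\Gamma\le N$ such that $\Gamma$ is central in $N$,
the groups $\Gamma$ and $N/\Gamma$ are elementary abelian $p$-groups, and
$G/N\cong C^{4n}$.
\end{theorem}

\begin{corollary}\label{c:main}
Every finite lattice embeds into the subgroup lattice of
\begin{enumerate}[(1)]
\item a finite $p$-group of derived length at most three and of exponent
dividing $p^3$, for any given prime $p$;
\item a finite supersolvable $\{2,3\}$-group of derived length at most three.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) let $C$ be an elementary abelian $p$-group. For (2) let $p=3$ and let
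$C$ be an elementary abelian $2$-group. Then the $G/N$-modules $\Gamma$ and
$N/\Gamma$ are sums of one-dimensional modules, so $G$ has a normal series with
cyclic factors. \qed
\end{proof}

We fix $L$, $p$ and $C$ for the rest of this section. The next lemma collects
the properties which our construction has to guarantee.

\begin{lemma}\label{l:main}
There is a finite group $G$ of the form described in Theorem~\ref{t:main}, an
abelian normal subgroup $M$ of $G$, and, for $a\in L$, subgroups $G_a\le G$ and
elements $z_a\in M$ with the following properties. Put $M_a=G_a\cap M$ and let
$Q_a$ be the image of $G_a$ in $Q=G/M$. Then, for all $a,b\in L$:
\begin{enumerate}[(b1)]
\item If $a\le b$ then $G_a\le G_b$. The map $a\mapsto Q_a$ is injective and
preserves joins.
\item $M_a\cap M_b=M_{a\wedge b}$.
\item Every element of $Q_a\cap Q_b$ is the image of an element of
$G_a\cap G_b$.
\item If $a\le b$ and $q\in Q_a$, then $(1-q)(z_a-z_b)\in M_b$.
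\item If $q\in Q_a\cap Q_b$ and $(1-q)(z_a-z_b)\in M_a+M_b$, then
$q\in Q_{a\wedge b}$.
\item $Q_0$ fixes $z_a$.
\item If $G_0\le X\le G_a$ and the image of $X$ in $Q$ is $Q_a$, then $X=G_a$.
\end{enumerate}
\end{lemma}

Informally, the quotient $Q$ takes care of joins and the kernel $M$ takes care
of meets. The $z_a$ will cancel the superfluous part of $Q_a\cap Q_b$, and (b7)
says that the kernel does not spoil joins.

Let us first derive Theorem~\ref{t:main} from the lemma. Define
\[
H_a=z_aG_az_a^{-1}.
\]
We have $H_a\cap M=M_a$, and the image of $H_a$ in $Q$ is $Q_a$. In particular
$a\mapsto H_a$ is injective. By (\ref{e:conj}), (b1) and (b4), conjugation by
$z_a-z_b$ maps $G_a$ into $G_b$ whenever $a\le b$. Thus $a\mapsto H_a$ is
monotone.

\smallskip\noindent
\emph{Joins.} Let $y=a\vee b$ and $X=z_y^{-1}\langle H_a,H_b\rangle z_y$. Then
$X\le G_y$, and $X$ maps onto $Q_y$ by (b1). By (b6) and (\ref{e:conj}) all the
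$z_x$ centralize $G_0$, so $H_0=G_0$ and $G_0\le X$. Condition (b7) gives
$X=G_y$, that is, $\langle H_a,H_b\rangle=H_y$.

\smallskip\noindent
\emph{Meets.} Let $c=a\wedge b$, let $h\in H_a\cap H_b$, and let $q$ be the
image of $h$. By (b3), $q$ is also the image of some $h_0\in G_a\cap G_b$.
Comparing $h$ with $z_ah_0z_a^{-1}\in H_a$ and with $z_bh_0z_b^{-1}\in H_b$ we
find $v_a\in M_a$ and $v_b\in M_b$ such that
\[
h=\bigl(v_a+(1-q)z_a\bigr)h_0=\bigl(v_b+(1-q)z_b\bigr)h_0 .
\]
Hence $(1-q)(z_a-z_b)\in M_a+M_b$, and $q\in Q_c$ by (b5). Take $h'\in H_c$
with image $q$. Then $hh'^{-1}\in M_a\cap M_b=M_c$, and so $h\in H_c$.

\medskip
It remains to prove Lemma~\ref{l:main}. We construct $G$ in
Sections~\ref{s:top}--\ref{s:group} and verify (b1)--(b7) in
Section~\ref{s:correct}. Everything below the top layer exists in two copies,
called \emph{sides}. Throughout, $i\in\{1,2\}$ denotes a side and $j=3-i$ the
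opposite one.

\subsection{The top layer}\label{s:top}

Let $T=T^1\times T^2\times T^3\times T^4$, where each $T^k$ is a copy of the
group of all functions $L\to C$. For $a,c,y\in L$ with $y\ne0$, and for
$1\le k\le4$, put
\begin{align*}
T^k_a&=\{t\in T^k: t \text{ is trivial on } \up a\}, &
T_a&=T^1_a\times T^2_a\times T^3_a\times T^4_a,\\
B^k_y&=\{t\in T^k_y: t \text{ is constant on } L\setminus\up y\}, &
S_{c,k}&=T^k_c\times\textstyle\prod_{l\ne k}T^l .
\end{align*}
Note that $T_0=1$, $B^k_y\cong C$ and $\bigcap_k S_{c,k}=T_c$.

\begin{lemma}\label{l:top}
\begin{enumerate}[(1)]
\item If $y\le a$ then $B^k_y\le T^k_a$. Otherwise $B^k_y\cap T^k_a=1$.
\item The map $a\mapsto T_a$ is injective, and $T_{a\vee b}=T_aT_b$.
\item There is a set $\Omega^k_y$ of representatives of the cosets of $B^k_y$
in $T^k$ which is disjoint from every $T^k_a$ with $y\not\le a$.
\end{enumerate}
\end{lemma}
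\begin{proof}
(1) If $y\not\le a$, then the point $a$ lies both in $\up a$ and in
$L\setminus\up y$. The other case is clear. (2) Injectivity follows from (1),
and the equality from $\up(a\vee b)=\up a\cap\up b$. (3) There are fewer than
$n$ elements $a$ with $y\not\le a$. By (1) each of the corresponding subgroups
$T^k_a$ meets a given coset in at most one point, whereas the coset has
$|C|\ge n$ points. \qed
\end{proof}

Call a subgroup $S\le T$ \emph{tame} if each $B^k_y$ is either contained in $S$
or meets it trivially. The subgroups $T_a$ and $S_{c,k}$ are tame, and so is any
intersection of tame subgroups.

For $a,c\in L$ let $Z_{c,a}$ consist of those vectors of $\FF^L$ which are
supported on $\dn a\setminus\dn c$ and have coordinate sum zero. Clearly
\begin{equation}\label{e:Z}
Z_{c,a}\cap Z_{c,b}=Z_{c,a\wedge b}\qquad\text{and}\qquad Z_{c,0}=0 .
\end{equation}
We define $T$-modules, with $T$ acting trivially on $\FF^L$:
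\[
P=\bigoplus_{c,k}\FF[T/S_{c,k}]\otimes\FF^L,\qquad
P^k_a=\bigoplus_{c}\FF[T/S_{c,k}]\otimes Z_{c,a},\qquad
P_a=\bigoplus_k P^k_a .
\]
The conjugating elements $z_a$ will be taken from two copies of $P$. Observe
that $T^l$ acts trivially on $P^k_a$ for $l\ne k$.

\subsection{The seeds and the quotient}\label{s:seeds}

We now introduce generators, called \emph{seeds}, which will belong to all the
subgroups $G_a$. Put $r=12n^3|T|^2$. Side $i$ has seeds of three kinds.
\begin{itemize}
\item For every $y\ne0$, every $k$, and every vector $v$ of a fixed basis of
$P^k_y$, there is a \emph{norm seed} $s$ with \emph{level} $y$ and
\emph{target} $v_s=v$. We choose $l\in\{2i-1,2i\}$ different from $k$, and put
$B_s=B^l_y$ and $\nu_s=\sum_{b\in B_s}b\in\FF[T]$.
\item There are $r$ \emph{active seeds}.
\item There are $r$ \emph{passive seeds}.
\end{itemize}
The choice of $l$ has two consequences. The group $B_s$ fixes $v_s$, and norm
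seeds of opposite sides use different factors of $T$. These are the reasons for
having four factors.

Let $W^i$ be the $T$-module generated by elements $\bar s$, one for each seed
$s$ of side $i$, subject only to the relations $\nu_s\bar s=0$ for the norm
seeds. It is a direct sum of cyclic modules, and the summands of the active and
passive seeds are free. For $S\le T$ let $W^i(S)=\sum_s\FF[S]\bar s$, and put
\[
Q=(W^1\oplus W^2)\rtimes T,\qquad Q(S)=\bigl(W^1(S)\oplus W^2(S)\bigr)\rtimes S .
\]
The subgroup $Q(S)$ is generated by $S$ and all the $\bar s$.

\begin{lemma}\label{l:inter}
If $S$ and $S'$ are tame, then $Q(S)\cap Q(S')=Q(S\cap S')$.
\end{lemma}
\begin{proof}
We need $W^i(S)\cap W^i(S')=W^i(S\cap S')$, and this can be checked in each
cyclic summand separately. For a free summand it is obvious. The summand of a
norm seed $s$ is the direct sum, over the cosets $Y$ of $B_s$ in $T$, of the
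spaces spanned by the vectors $t\bar s$, $t\in Y$. The only relation among
these vectors is that their sum is zero. As $|Y|\ge3$, any two of them are
linearly independent. The part of $W^i(S)$ in such a space is spanned by the
$t\bar s$ with $t\in Y\cap S$. By tameness each of $Y\cap S$ and $Y\cap S'$ is
empty, a single point, or the whole $Y$. In all these cases the intersection of
the two spans is the span corresponding to $Y\cap S\cap S'$. \qed
\end{proof}

\subsection{The kernel}\label{s:kernel}

The kernel of side $i$ is a module over the group $W^j\rtimes T$ of the
\emph{opposite} side. Fix $c$ and $k$, and let $S=S_{c,k}$. The group
$W^j\rtimes S$ acts on $\FF\oplus W^j/W^j(S)$ by
\[
wt\cdot(\lambda,x)=(\lambda,\;tx+\lambda w),\qquad w\in W^j,\ t\in S .
\]
Let $M^i_{c,k}$ be the induced module of $W^j\rtimes T$, and let
$u^i_{c,k}=1\otimes(1,0)$ be the vector corresponding to $(1,0)$. An element
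outside $W^j\rtimes S$ moves $u^i_{c,k}$ to another summand of the induced
module, and an element $wt$ of $W^j\rtimes S$ fixes it iff $w\in W^j(S)$. We
regard both $M^1_{c,k}$ and $M^2_{c,k}$ as $Q$-modules, with $W^i$ acting
trivially on $M^i_{c,k}$. Then, for $q\in Q$,
\begin{equation}\label{e:stab}
q \text{ fixes both } u^1_{c,k} \text{ and } u^2_{c,k}
\quad\Longleftrightarrow\quad q\in Q(S_{c,k}).
\end{equation}
As a $T$-module, $M^i_{c,k}$ is the direct sum of $\FF[T/S]$ and of the module
$\Gamma^i_{c,k}$ induced from $W^j/W^j(S)$. The group $W^j$ acts trivially on
$\Gamma^i_{c,k}$ and on $M^i_{c,k}/\Gamma^i_{c,k}$. Put
\[
M^i=\bigoplus_{c,k}M^i_{c,k}\otimes\FF^L,\qquad
M^i_a=\bigoplus_{c,k}M^i_{c,k}\otimes Z_{c,a},
\]
and define $\Gamma^i$ and $\Gamma^i_a$ in the same way from the
$\Gamma^i_{c,k}$. All of these are $Q$-modules. As $T$-modules,
$M^i=P\oplus\Gamma^i$ and $M^i_a=P_a\oplus\Gamma^i_a$. The formula
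\[
\beta^i(x,w)=w\cdot x-x
\]
defines a bilinear map $M^i\times W^j\to\Gamma^i$. It vanishes for
$x\in\Gamma^i$, maps $M^i_a\times W^j$ into $\Gamma^i_a$, and is
\emph{equivariant}, that is, $\beta^i(tx,tw)=t\beta^i(x,w)$ for $t\in T$.

Let us count dimensions. We have $\dim P\le4n^2|T|$, so each side has at most
$4n^3|T|\le r$ norm seeds. Consequently $\dim W^j\le3r|T|$ and
\begin{equation}\label{e:dim}
\dim\Gamma^i\le 4n^2|T|\cdot\dim W^j\le12n^2|T|^2r\le r^2 .
\end{equation}
This is what allows us to close the circle. The module $P$ does not depend on
the seeds at all. The module $\Gamma^i$ grows only linearly with their number,
while the number of commutators of seeds grows quadratically. Using
(\ref{e:dim}) we choose, for every $y\ne0$, vectors
$\gamma^i(y,s,s')\in\Gamma^i_y$ which span $\Gamma^i_y$. They are indexed by
the active seeds $s$ of side $i$ and the passive seeds $s'$ of side $j$.

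\subsection{Attaching the seeds to the kernel}\label{s:pairing}

For each seed $s$ of side $i$ we define a linear map
$\theta_s:W^j\to\Gamma^i$, which will describe the commutators of $s$ with the
opposite side.

\smallskip\noindent
\emph{Passive seeds.} We put $\theta_s=0$.

\smallskip\noindent
\emph{Active seeds.} For each $y\ne0$ fix a non-trivial $\omega_y\in B^1_y$.
These elements are distinct, and $\omega_y\in T_a$ iff $y\le a$. For a passive
seed $s'$ of side $j$ we put $\theta_s(\omega_y\bar s')=\gamma^i(y,s,s')$, and
$\theta_s(t\bar s')=0$ for all the remaining $t\in T$. On the summands of the
other seeds $\theta_s$ is zero.

\smallskip\noindent
\emph{Norm seeds.} Let $B_s=B^l_y$. Define a linear map $\pi_s:W^j\to W^j$ as
follows. For $t\in T$ and a seed $s'$ of side $j$, it fixes $t\bar s'$ if the
$l$-th component of $t$ lies in $\Omega^l_y$, and sends it to zero otherwise.
This is well defined: the relations of $W^j$ are sums over cosets of the groups
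$B_{s'}$, and the $l$-th component is constant on each such coset. Since
$\Omega^l_y$ is a set of coset representatives, $\sum_{b\in B_s}b\pi_sb^{-1}$ is
the identity map. We put $\theta_s(w)=\beta^i(v_s,\pi_sw)$. As $B_s$ fixes
$v_s$, equivariance gives
\begin{equation}\label{e:trace}
\sum_{b\in B_s}b\,\theta_s(b^{-1}w)
=\sum_{b\in B_s}\beta^i(v_s,\,b\pi_sb^{-1}w)=\beta^i(v_s,w).
\end{equation}

For seeds of all three kinds, and all $a\in L$, we have
\begin{equation}\label{e:theta}
\theta_s\bigl(W^j(T_a)\bigr)\subseteq\Gamma^i_a .
\end{equation}
For an active seed this holds because $\omega_y\in T_a$ implies
$\Gamma^i_y\subseteq\Gamma^i_a$. Consider a norm seed of level $y$. If
$y\le a$, then all values of $\theta_s$ lie in
$\Gamma^i_y\subseteq\Gamma^i_a$. If $y\not\le a$, then $\pi_s$ vanishes on
$W^j(T_a)$ by Lemma~\ref{l:top}(3).

Now take the direct sum of the $T$-module $M^i$ and the free modules $\FF[T]s$,
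one for each seed of side $i$. Extend $\beta^i$ to an equivariant bilinear map
on this sum by
\[
\beta^i(ts,w)=t\,\theta_s(t^{-1}w),\qquad t\in T,\ w\in W^j .
\]
Let $U^i$ be the quotient of the sum by the $T$-submodule generated by the
elements $\nu_ss-v_s$, for the norm seeds $s$. By (\ref{e:trace}) the map
$\beta^i$ vanishes on this submodule, so it induces an equivariant bilinear map
$\beta^i:U^i\times W^j\to\Gamma^i$.

The module $M^i$ embeds into $U^i$. Indeed, suppose that
$\sum_s\rho_s(\nu_ss-v_s)\in M^i$, with $\rho_s\in\FF[T]$. Then
$\rho_s\nu_s=0$ for each $s$, which means that the coefficients of $\rho_s$ add
up to zero on every coset of $B_s$. Since $B_s$ fixes $v_s$ we get
$\rho_sv_s=0$, so the whole sum is zero. Clearly $U^i/M^i=W^i$. We denote the
quotient map by $x\mapsto\bar x$, and define
\[
U^i_a=M^i_a+\sum_s\FF[T_a]s .
\]

\begin{lemma}\label{l:U}
The space $U^i_a$ is $T_a$-invariant, and its image in $W^i$ is $W^i(T_a)$.
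Moreover,
\[
U^i_a\cap M^i=M^i_a\qquad\text{and}\qquad
\beta^i\bigl(U^i_a,W^j(T_a)\bigr)\subseteq\Gamma^i_a .
\]
\end{lemma}
\begin{proof}
The first two statements are clear. Suppose that $\sum_s\rho_ss\in M^i$, with
all $\rho_s\in\FF[T_a]$. Then $\rho_s=0$ for the active and passive seeds, and
$\rho_s=\rho'_s\nu_s$, with $\rho'_s\in\FF[T]$, for a norm seed $s$. In
particular the support of $\rho_s$ is a union of cosets of $B_s$. Let $y$ be
the level of $s$. If $y\not\le a$, then $T_a$ contains no such coset, so
$\rho_s=0$. If $y\le a$, then $\rho_ss=\rho'_sv_s\in P_y\subseteq M^i_a$. This
proves the equality.

The inclusion is already known for the first argument in $M^i_a$. For the first
argument $ts$, with $t\in T_a$, it follows from (\ref{e:theta}), since
$W^j(T_a)$ and $\Gamma^i_a$ are $T_a$-invariant. \qed
\end{proof}

\subsection{Joining the two sides}\label{s:group}

Put $\Gamma=\Gamma^1\oplus\Gamma^2$ and $M=M^1\oplus M^2$. For $x=(x_1,x_2)$
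and $x'=(x'_1,x'_2)$ in $U^1\oplus U^2$ let
\[
f(x,x')=\bigl(\beta^1(x'_1,\bar x_2),\ \beta^2(x'_2,\bar x_1)\bigr)\in\Gamma .
\]
The map $f$ is bilinear, and it vanishes if $x\in M$ or $x'\in\Gamma$. Hence
the operation
\[
x\cdot x'=x+x'+f(x,x')
\]
turns $U^1\oplus U^2$ into a group, which we call $N$. In this group
\begin{equation}\label{e:comm}
x\,x'\,x^{-1}x'^{-1}=f(x,x')-f(x',x).
\end{equation}
On each of the subsets $U^1$, $U^2$ and $M$ the operation coincides with
addition. The subgroup $\Gamma$ is central in $N$, and both $\Gamma$ and
$N/\Gamma$ are elementary abelian $p$-groups. By equivariance $T$ acts on $N$
by automorphisms, and we define
\[
G=N\rtimes T .
\]
This group has the form required in Theorem~\ref{t:main}.

The map $(x_1,x_2)t\mapsto(\bar x_1,\bar x_2)t$ is a homomorphism of $G$ onto
$Q$ with kernel $M$. By (\ref{e:comm}), conjugation by $x\in N$ sends $v\in M$
to $v+f(x,v)$. Thus the action of $G/M$ on $M$ by conjugation is the action of
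$Q$ defined in Section~\ref{s:kernel}. Finally, we put
\[
G_a=(U^1_a\oplus U^2_a)\rtimes T_a,\qquad
z_a=\Bigl(\sum_{c,k}u^1_{c,k}\otimes e_a,\ \sum_{c,k}u^2_{c,k}\otimes e_a\Bigr)\in M .
\]
By Lemma~\ref{l:U}, $G_a$ is a subgroup of $G$, with
$M_a=M^1_a\oplus M^2_a$ and $Q_a=Q(T_a)$.

\subsection{Correctness of the construction}\label{s:correct}

We check the conditions of Lemma~\ref{l:main} in turn.

\smallskip\noindent
(b1) Monotonicity is clear. The group $Q_a$ is generated by $T_a$ and the
$\bar s$, and it maps onto $T_a$. So the other two statements follow from
Lemma~\ref{l:top}(2).

\smallskip\noindent
(b2) This follows from (\ref{e:Z}).

\smallskip\noindent
(b3) Let $S=T_a\cap T_b$. By Lemma~\ref{l:inter}, an element of $Q_a\cap Q_b$
has the form $(\sum_s\rho_s\bar s)t$ with $\rho_s\in\FF[S]$ and $t\in S$. It is
the image of $(\sum_s\rho_ss)t\in G_a\cap G_b$.

\smallskip\noindent
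(b4) The component of $(1-q)(z_a-z_b)$ indexed by $i,c,k$ is
\begin{equation}\label{e:component}
(1-q)u^i_{c,k}\otimes(e_a-e_b).
\end{equation}
If $a\le c$, then $q\in Q(T_a)\le Q(S_{c,k})$, and this component is zero by
(\ref{e:stab}). If $a\not\le c$, then both $a$ and $b$ belong to
$\dn b\setminus\dn c$, so $e_a-e_b\in Z_{c,b}$.

\smallskip\noindent
(b5) Let $c=a\wedge b$. We may assume that $a$ and $b$ are incomparable. Then
the sets $\dn a\setminus\dn c$ and $\dn b\setminus\dn c$ are disjoint, and they
contain $a$ and $b$, respectively. Let $\varepsilon:\FF^L\to\FF$ add up the
coordinates from the first set. It vanishes on $Z_{c,a}+Z_{c,b}$, and
$\varepsilon(e_a-e_b)=1$. By assumption, (\ref{e:component}) lies in
$M^i_{c,k}\otimes(Z_{c,a}+Z_{c,b})$. Applying $\varepsilon$ to the second
factor we obtain $(1-q)u^i_{c,k}=0$ for all $i$ and $k$. By (\ref{e:stab}) and
Lemma~\ref{l:inter},
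\[
q\in\bigcap_kQ(S_{c,k})=Q(T_c)=Q_c .
\]

\smallskip\noindent
(b6) The group $Q_0=Q(1)$ is contained in every $Q(S_{c,k})$, so (\ref{e:stab})
applies.

\smallskip\noindent
(b7) Let $G_0\le X\le G_y$, where $X$ maps onto $Q_y$. We may assume that
$y\ne0$, and it suffices to show that $M_y\le X$. Put
$\Gamma_y=\Gamma\cap G_y=\Gamma^1_y\oplus\Gamma^2_y$.

All the seeds lie in $G_0$, and hence in $X$. For every $t\in T_y$ the group
$X$ contains an element $vt$ with $v\in M_y$. Conjugating a seed $s$ by this
element, and using (\ref{e:comm}), we see that
\begin{equation}\label{e:modG}
X \text{ contains an element of } ts+\Gamma_y,\quad
\text{for every seed } s \text{ and every } t\in T_y .
\end{equation}
Take an active seed $s$ of side $i$ and a passive seed $s'$ of side $j$. Since
$\Gamma$ is central in $N$, it follows from (\ref{e:modG}) that $X$ contains
the commutator of $s$ and $\omega_ys'$. By (\ref{e:comm}) this commutator
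equals
\[
\beta^j(\omega_ys',\bar s)-\beta^i(s,\omega_y\bar s')=-\gamma^i(y,s,s'),
\]
because $\theta_{s'}=0$. These vectors span $\Gamma^i_y$, so $\Gamma_y\le X$.

Now (\ref{e:modG}) shows that $X$ contains $ts$ itself, for every seed $s$ and
every $t\in T_y$. If $s$ is a norm seed of level $y$, then $B_s\le T_y$, so $X$
contains $\sum_{b\in B_s}bs=v_s$. On each side these targets span $P_y$. Since
$M^i_y=P_y\oplus\Gamma^i_y$, we conclude that $M_y\le X$.

\medskip
The proofs of Lemma~\ref{l:main} and Theorem~\ref{t:main} are now complete.

\subsection{Size of the groups}

Each of the spaces $P$, $\Gamma^i$ and $W^i$ has dimension at most $r^2$. Hence
\[
|G|\le p^{6r^2}|T|,\qquad\text{where } |T|=|C|^{4n} \text{ and } r=12n^3|T|^2 .
\]
Let $p$ be fixed and $n\ge3$. In Corollary~\ref{c:main} we can take
$|C|\le pn$, which gives $\log|G|\le n^{O(n)}$.

Mapping a subgroup to the partition of $G$ into its left cosets embeds
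$\Sub(G)$ into the partition lattice of $G$. We have not used the
Pudl\'ak--T\r{u}ma theorem, so we have obtained a new proof of it.

\section{Lattices of number fields}\label{s:fields}

Let $K_0=\QQ$, and let $K_{d+1}\subseteq\mathbb{C}$ be obtained from $K_d$ by
adjoining the square roots of all its elements. Thus $K_d$ consists of the
numbers expressible by square roots nested at most $d$ deep. The number fields
contained in $K_d$ form a lattice under intersection and compositum. We use
Shafarevich's theorem, which states that every finite solvable group is the
Galois group of an extension of $\QQ$ (see \cite[Section~9.6]{NSW08}).

\begin{theorem}
Every finite lattice embeds into the lattice of number fields contained in
$K_3$. This is not true for $K_2$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:main} to the dual of the given lattice, with $p=2$ and an
elementary abelian $2$-group $C$. Let $E/\QQ$ be a Galois extension with group
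$G$. By the Galois correspondence the given lattice embeds into the lattice of
subfields of $E$. In the tower of fixed fields
$\QQ\subseteq E^N\subseteq E^\Gamma\subseteq E$ each step is Galois with an
elementary abelian $2$-group, and is therefore generated by square roots. Hence
$E\subseteq K_3$.

The extension $K_2/\QQ$ is Galois, and its group is metabelian. Finitely many
number fields inside $K_2$ lie in a common finite Galois subextension, whose
group is metabelian as well. So the dual of the lattice from
Theorem~\ref{t:meta} cannot be represented in $K_2$. \qed
\end{proof}

\section{Conclusion}\label{s:concl}

We have shown that three is the least derived length for which the subgroup
lattices of finite solvable groups contain all finite lattices, and that the
exponent can be bounded at the same time. Our construction depends on the
finiteness of the lattice, most visibly in Lemma~\ref{l:top}(3). We do not know
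whether every \emph{infinite} lattice embeds into the subgroup lattice of a
solvable group of bounded derived length, that is, whether some solvable
variety is lattice-universal in the sense of \cite{Rep96}. It would also be
interesting to find the least exponent that suffices for all finite lattices,
and to decide whether groups of derived length three and of only exponential
order are enough.

\begin{thebibliography}{10}

\bibitem{Hig54}
D.~G. Higman.
\newblock Modules with a group of operators.
\newblock {\em Duke Math. J.}, 21:369--376, 1954.

\bibitem{Mag39}
W.~Magnus.
\newblock On a theorem of {M}arshall {H}all.
\newblock {\em Ann. of Math.}, 40:764--768, 1939.

\bibitem{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of Number Fields}.
\newblock Springer, second edition, 2008.

\bibitem{OAI26}
OpenAI.
\newblock A negative solution to the finite lattice representation problem.
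\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PP80}
P.~P. P\'alfy and P.~Pudl\'ak.
\newblock Congruence lattices of finite algebras and intervals in subgroup
lattices of finite groups.
\newblock {\em Algebra Universalis}, 11:22--27, 1980.

\bibitem{PT80}
P.~Pudl\'ak and J.~T\r{u}ma.
\newblock Every finite lattice can be embedded in a finite partition lattice.
\newblock {\em Algebra Universalis}, 10:74--95, 1980.

\bibitem{Rep96}
V.~B. Repnitskii.
\newblock Lattice universality of free {B}urnside groups.
\newblock {\em Algebra i Logika}, 35(5):587--611, 1996.

\bibitem{Rep97}
V.~B. Repnitskii.
\newblock On lattice-universal varieties of algebras.
\newblock {\em Russian Math. (Iz. VUZ)}, 41(5):50--56, 1997.

\bibitem{Sch94}
R.~Schmidt.
\newblock {\em Subgroup Lattices of Groups}.
\newblock de Gruyter, 1994.

\bibitem{Tum89}
J.~T\r{u}ma.
\newblock Intervals in subgroup lattices of infinite groups.
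\newblock {\em J. Algebra}, 125:367--399, 1989.

\bibitem{Whi46}
P.~M. Whitman.
\newblock Lattices, equivalence relations, and subgroups.
\newblock {\em Bull. Amer. Math. Soc.}, 52:507--522, 1946.

\end{thebibliography}

\end{document}
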